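\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}
\title[Backward uniqueness for the Signorini problem]{Backward uniqueness and its failure for the parabolic Signorini problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study whether a solution to the parabolic Signorini problem in a bounded domain is determined by its final state. We prove that it is when the contact takes place in the interior of a flat membrane, on the base of a cylinder, or on the boundary of a spherical cavity. No regularity of the obstacle or of the free boundary is needed. In contrast, in the ball of any dimension $n\geq 2$ we construct a $C^\infty$ obstacle and two different $C^\infty$ solutions which merge in finite time.
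\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns backward uniqueness for the parabolic Signorini problem. Let $\Omega\subset\R^n$, $n\geq2$, be a bounded Lipschitz domain. Let $\M\subset\p\Omega$ be a nonempty relatively open set, called the membrane, and let $\nu$ be the outer unit normal. We consider
\begin{equation}\label{eq:main}
\begin{split}
\p_tu-\Delta u=f&\quad\text{in }\Omega\times(0,T),\\
u\geq\psi,\quad \p_\nu u\geq0,\quad (u-\psi)\p_\nu u=0&\quad\text{on }\M\times(0,T),\\
u=u_D&\quad\text{on }(\p\Omega\setminus\M)\times(0,T),
\end{split}
\end{equation}
in the variational sense of Definition \ref{defi:sol}. If two solutions with the same data $f,\psi,u_D$ agree at one time, then they agree at all later times. We ask whether they also agree at all earlier times.

The answer depends on how the membrane is curved. Our positive result holds in each of the following geometries:
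\begin{itemize}
\item[(i)] (Flat membranes and spherical cavities) Every point of $\M$ has a neighborhood in which $\Omega$ coincides with a half-space or with the exterior of a ball.
\item[(ii)] (Base of a cylinder) $\Omega\cap\{x_n<L\}=D\times(0,L)$ and $\M=D\times\{0\}$ for some $L>0$ and some bounded Lipschitz domain $D\subset\R^{n-1}$.
\end{itemize}

\subsection{Main results}
We begin with the uniqueness theorem.

\begin{thm}\label{thm:unique}
Let $u_1,u_2$ be solutions to \eqref{eq:main} with the same data. Assume either that (ii) holds, or that (i) holds and
\begin{equation}\label{eq:edge}
u_1,u_2\geq\psi+c\quad\text{on }(\M\setminus\Lambda)\times(0,T)
\end{equation}
for some compact set $\Lambda\subset\M$ and some $c>0$. If $u_1(\cdot,T)=u_2(\cdot,T)$, then $u_1=u_2$ in $\Omega\times(0,T)$.
\end{thm}

\begin{rmk}
Condition \eqref{eq:edge} keeps the contact set away from the edge of the membrane. It is void if $\M$ is a whole sphere. It also holds if $u_1,u_2,\psi$ are continuous up to the boundary and the Dirichlet datum lies strictly above the obstacle on $\p\M\times[0,T]$.
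\end{rmk}

\begin{rmk}\label{rmk:monotone}
On $\Lambda$, the proof only uses that $w=u_1-u_2$ satisfies $w\,\p_\nu w\leq0$, cf. Proposition \ref{prop:BU}. Within the same regularity class, it therefore applies to every law $-\p_\nu u\in\beta(x,t,u)$ on $\Lambda$ with $\beta(x,t,\cdot)$ a monotone graph. Examples are unbounded nonnegative Robin coefficients and arbitrary switching between Dirichlet and Neumann conditions. For thin obstacles in the interior of $\Omega$, see Remark \ref{rmk:interior}.
\end{rmk}

The usual proofs of backward uniqueness produce the boundary term $\int\p_tw\,\p_\nu w$, which has no sign for a difference of two solutions. We avoid this term by a Fourier transform in time and a factorization of the operator in the normal direction. This leads to a Carleman estimate of the form
\[
\|e^{\lambda t}v\|_{L^2(\Omega\times\R)}\lesssim \lambda^{1/2}\|e^{\lambda t}v\|_{L^2(U\times\R)}+\|e^{\lambda t}(\p_t-\Delta)v\|_{L^2(\Omega\times\R)},
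\]
where $U$ lies at a positive distance from the contact set. The term on $U$ cannot be absorbed. However, on $U$ the time frequencies of $e^{\lambda t}w$ are essentially bounded by $\sqrt\lambda\ln\lambda$. An uncertainty principle then shows that the median time of $e^{\lambda t}w|_U$ grows at least like $\ln\ln\lambda$. This is impossible if $w$ vanishes after time $T$.

Our second result shows that the conclusion fails when the domain lies on the other side of a sphere.

\begin{thm}\label{thm:counter}
Let $n\geq2$, $T>0$, and let $B\subset\R^n$ be the unit ball. There exist $\psi\in C^\infty(\p B\times[0,T])$ and two solutions $u_1,u_2\in C^\infty(\overline B\times[0,T])$ to \eqref{eq:main} with $\Omega=B$, $\M=\p B$ and $f=0$, such that
\[
u_1(\cdot,t)\neq u_2(\cdot,t)\ \text{ for all }t\in[0,T),\qquad u_1(\cdot,T)=u_2(\cdot,T).
\]
\end{thm}

\begin{rmk}
Subtracting a smooth extension of $\psi$ with zero normal derivative gives an example with zero obstacle and $f\in C^\infty$. Moreover, in our construction $\p_\nu w$ vanishes near the zeros of $w=u_1-u_2$ on $\p B\times[0,T)$. Thus backward uniqueness also fails for a linear Robin condition $\p_\nu w+\beta w=0$ with $0\leq\beta\in C^\infty(\p B\times[0,T))$.
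\end{rmk}

\begin{rmk}
The obstacle in Theorem \ref{thm:counter} depends on time. We do not know whether solutions can merge when all the data are independent of time. Membranes of other shapes are not treated here.
\end{rmk}

Theorem \ref{thm:counter} rests on whispering gallery modes. For spherical harmonics of degree $m$, the first Neumann and Dirichlet eigenvalues of the ball differ by about $m^{4/3}$. Consecutive radial eigenvalues of the same size differ only by about $m$. A whispering gallery mode can therefore raise its decay rate past many radial eigenvalues while respecting $w\,\p_\nu w\leq0$. We pass from a radial mode to such a mode, accelerate it, and return to a faster radial mode. Infinitely many of these cycles fit into a finite time.

\subsection{Background and known results}
Problem \eqref{eq:main} models semi-permeable membranes and boundary temperature control. Its forward well-posedness is classical, cf. \cite{Br72,DL76}. For flat membranes, the optimal regularity of solutions and the structure of the regular and singular parts of the free boundary were obtained in \cite{DGPT}. For the obstacle problem with an obstacle on all of $\Omega$, backward uniqueness fails trivially, since $(1-t)^+$ and $0$ both solve $\p_tu-\Delta u=-\chi_{\{u>0\}}$. In the Signorini problem the difference of two solutions is caloric, and no such example is available.

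Backward uniqueness for parabolic boundary value problems goes back to Lions and Malgrange \cite{LM60}, Agmon and Nirenberg \cite{AN67}, and Bardos and Tartar \cite{BT73}; see also \cite{Gh86}. These results allow lower order perturbations, but they need the principal part, which includes the boundary condition, to depend regularly on time. For interior coefficients some such regularity is necessary by Miller's example \cite{Mi74}, and the sharp modulus of continuity was found by Del Santo and Prizzi \cite{DP05}. The difference of two solutions to \eqref{eq:main} formally satisfies a Robin condition whose coefficient takes values in $[0,\infty]$ and has no regularity in time, so this theory does not apply.

In a half-space, Escauriaza, Seregin and \v Sver\'ak \cite{ESS} proved backward uniqueness without any boundary condition; see \cite{LS12} for cones. Their theorem answers our question for bounded solutions in $\R^n_+$. It has no analogue in bounded domains, where the heat equation is null controllable from the boundary. To our knowledge, neither a uniqueness theorem nor a counterexample was known for \eqref{eq:main} in a bounded domain.

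Several ideas below are adapted from other settings. Lebeau and Schatzman \cite{LS84} used the sign of the half-space Dirichlet-to-Neumann operator for the wave equation with a unilateral constraint. Lemma \ref{lem:agmon} is an estimate of Agmon type \cite{Ag82}, and Lemma \ref{lem:up} is an elementary relative of the uncertainty principles in \cite{Na94}. Building a solution by successive transfers between modes is the scheme of Pli\'s \cite{Pl63}, Miller \cite{Mi74} and Meshkov \cite{Me92}. They perturb the equation in the interior, which is not allowed here. We instead switch modes on and off by entire multipliers, as in the moment method of Fattorini and Russell \cite{FR71}, using products of Ingham type \cite{In34}.

\subsection{Plan of the paper}
Section \ref{sec:pre} fixes the notation and the classes of solutions. The Carleman estimate is proved in Section \ref{sec:Carleman}, and Theorem \ref{thm:unique} in Section \ref{sec:BU}. In Section \ref{sec:modes} we construct caloric functions in the ball which are localized in time. We use them in Section \ref{sec:counter} to prove Theorem \ref{thm:counter}. The appendix contains a sublevel set estimate for zonal harmonics.

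\section{Preliminaries}\label{sec:pre}
\subsection{Notations}
Norms without a subscript are $L^2$ norms over the whole domain of the function. The Fourier transform in time is $\hat v(\tau)=(2\pi)^{-1/2}\int e^{i\tau t}v(t)\,dt$. We write $D^N$ for any derivative of order at most $N$ in space and time. The constants $c,C>0$ may change from line to line, and $C_N$ may depend in addition on $N$. We set
\[
V:=\{v\in H^1(\Omega;\mathbb C):v=0\text{ on }\p\Omega\setminus\M\}.
\]
For $v\in H^1$ with $\Delta v\in L^2$ we define
\[
\B(v):=\int|\nabla v|^2+\Ree(\bar v\Delta v).
\]
For smooth $v$, this is the boundary integral of $\Ree(\bar v\,\p_\nu v)$.

\subsection{Classes of solutions}
\begin{defi}[Variational solutions]\label{defi:sol}
Let $f\in L^2(\Omega\times(0,T))$. Let $\mathfrak K(t)$ be the set of real $v\in H^1(\Omega)$ with $v\geq\psi(\cdot,t)$ on $\M$ and $v=u_D(\cdot,t)$ on $\p\Omega\setminus\M$. A function $u\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;L^2(\Omega))$ solves \eqref{eq:main} if for a.e. $t$ we have $u(\cdot,t)\in\mathfrak K(t)$ and
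\begin{equation}\label{eq:VI}
\int_\Omega(\p_tu-f)(v-u)+\nabla u\cdot\nabla(v-u)\geq0\quad\text{for all }v\in\mathfrak K(t).
\end{equation}
\end{defi}

Until the end of Section \ref{sec:BU} we assume (i) or (ii). In case (i), $\Lambda$ is a nonempty compact subset of $\M$. In case (ii) we set $\Lambda:=\overline\M$. Let $X$ be the space of all $W\in V$ with $\Delta W\in L^2(\Omega)$ and
\begin{equation}\label{eq:X}
\int_\Omega\nabla W\cdot\nabla\bar\eta+\bar\eta\,\Delta W=0\quad\text{for all }\eta\in V\text{ vanishing near }\Lambda.
\end{equation}
With the graph norm, $X$ is a Hilbert space on which $\B$ is a bounded Hermitian form.

\begin{defi}[Dissipative functions]
A function $w\in L^2(I;X)\cap H^1(I;L^2(\Omega))$ is dissipative on the interval $I$ if $\B(w(\cdot,t))\leq0$ for a.e. $t\in I$.
\end{defi}

\begin{lem}\label{lem:diff}
Under the assumptions of Theorem \ref{thm:unique}, $w=u_1-u_2$ is caloric and dissipative on $(0,T)$.
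\end{lem}
\begin{proof}
Let $\eta\in V$ be real and bounded, and vanish near $\Lambda$. Then $u_i\pm s\eta\in\mathfrak K(t)$ for small $s>0$, and \eqref{eq:VI} gives $\int\eta\,\p_tw+\nabla w\cdot\nabla\eta=0$. By truncation this extends to unbounded $\eta$. Hence $\Delta w=\p_tw$ and $w\in L^2(0,T;X)$. Next take $v=u_2$ in the inequality for $u_1$, and $v=u_1$ in the inequality for $u_2$. Adding them gives $\B(w)\leq0$.
\end{proof}

We record one consequence of \eqref{eq:X}. Let $W\in X$, $z\in\mathbb C$ and $G:=-(\Delta+z)W$. If $\xi$ is a real Lipschitz function vanishing near $\Lambda$, the choice $\eta=\xi^2W$ gives
\begin{equation}\label{eq:cacc}
\|\nabla(\xi W)\|^2-\|W\nabla\xi\|^2+2i\Imm\int\bar W\nabla\xi\cdot\nabla(\xi W)=z\|\xi W\|^2+\int\xi^2G\bar W.
\end{equation}

\section{A Carleman estimate for dissipative functions}\label{sec:Carleman}
Let $d(x):=\dist(x,\Lambda)$. This section is devoted to the following estimate.

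\begin{prop}\label{prop:Carleman}
There are $r_0,C>0$ such that the following holds with $U:=\{x\in\Omega:d(x)>2r_0\}$. If $v$ is dissipative on $\R$ and has compact support in time, then for all $\lambda\geq1$
\[
\|e^{\lambda t}v\|^2\leq C\lambda\|e^{\lambda t}v\|_{L^2(U\times\R)}^2+C\|e^{\lambda t}(\p_t-\Delta)v\|^2.
\]
\end{prop}

We first prove an inequality in the normal variable. It is important that its constants do not depend on the potential.

\begin{lem}\label{lem:1D}
Let $\varrho(s)=1$ or $\varrho(s)=1+s$. Let $\mathcal Ly:=-\varrho^{-1}(\varrho y')'+Qy$ with $Q\in C([0,1];\mathbb C)$. Assume that $\mathcal L\phi=0$ for some $\phi$ without zeros, and that $a:=-(\ln|\phi|)'$ satisfies
\begin{equation}\label{eq:a}
0\leq a(s)\leq2a(0)\quad\text{on }[0,1].
\end{equation}
Then every $y\in H^2(0,1)$ vanishing near $s=1$ satisfies
\[
-\Ree\big(y'(0)\bar y(0)\big)\geq\tfrac18\|y\|^2-20\|\mathcal Ly\|^2.
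\]
\end{lem}
\begin{proof}
Denote the left hand side by $J$. Let $\Gamma:=2\|\mathcal Ly\|$ and $q:=y'-\phi'y/\phi$. We have $(\varrho\phi q)'=-\varrho\phi\,\mathcal Ly$ and $q(1)=0$. Since $|\phi|$ is nonincreasing, it follows that $|q|\leq\Gamma$. From $(y/\phi)'=q/\phi$ we then get
\[
\Big|y(s)-\frac{\phi(s)}{\phi(0)}y(0)\Big|\leq\Gamma.
\]
Thus $|y|\leq|y(0)|+\Gamma$, and the choice $s=1$ gives $|y(0)|\leq e^{2a(0)}\Gamma$. Distinguishing the cases $a(0)\geq\frac12$ and $a(0)<\frac12$, we find
\[
|y(0)|^2\leq2a(0)|y(0)|^2+e^2\Gamma^2.
\]
On the other hand, $J=a(0)|y(0)|^2-\Ree(q(0)\bar y(0))$. Hence $|y(0)|^2\leq2J+2\Gamma|y(0)|+e^2\Gamma^2$, which implies $|y(0)|^2\leq4J+19\Gamma^2$. Therefore $\|y\|^2\leq8J+40\Gamma^2$.
\end{proof}

\begin{lem}\label{lem:model}
Let $\Omega_*$ be the cylinder $D\times(0,1)$ or the shell $\{1<|x|<2\}$. Let $v\in H^1(\Omega_*)$ with $\Delta v\in L^2(\Omega_*)$. In the first case assume that $v$ vanishes near $\{x_n=1\}$ and has zero trace on $\p D\times(0,1)$. In the second case assume that $v$ vanishes near $\{|x|=2\}$. Then, with absolute constants,
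\[
\B(v)\geq c\|v\|^2-C\|(\Delta+z)v\|^2\quad\text{for all }z\in\mathbb C.
\]
\end{lem}
\begin{proof}
By continuity we may assume $z\notin\R$. We expand $v$ in the Dirichlet eigenfunctions of $D$, or in spherical harmonics. All three terms split, so it suffices to consider one component.

In the cylinder, let $v=y(x_n)e(x')$ with $-\Delta e=\mu e$ and $\|e\|=1$. Then $\B(v)=-\Ree(y'(0)\bar y(0))$. We apply Lemma \ref{lem:1D} with $\varrho=1$, $Q=\mu-z$ and $\phi(s)=e^{-s\sqrt{\mu-z}}$, where the root has positive real part.

In the shell, let $v=r^{1-n/2}y(r-1)Y$, where $Y$ is a normalized spherical harmonic of degree $k$. Then
\[
\B(v)=\tfrac{n-2}{2}|y(0)|^2-\Ree(y'(0)\bar y(0)),\qquad -(\Delta+z)v=r^{1-n/2}(\mathcal Ly)Y,
\]
with $\varrho=r=1+s$, $Q=\alpha^2r^{-2}-z$ and $\alpha=k+\frac n2-1$. We take $\phi=K_\alpha(r\zeta)$, where $K_\alpha$ is the modified Bessel function, $\zeta^2=-z$ and $\Ree\zeta>0$. Macdonald's formula \cite[\S13.71]{Wa} states that
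\[
K_\alpha(z_1)K_\alpha(z_2)=\frac12\int_0^\infty\exp\Big(-\frac t2-\frac{z_1^2+z_2^2}{2t}\Big)K_\alpha\Big(\frac{z_1z_2}{t}\Big)\frac{dt}t
\]
if $|\arg z_i|<\pi$ and $|\arg(z_1+z_2)|<\pi/4$. Take $z_1=\bar z_2=r\zeta$ and substitute $t=r^2\sigma$. This gives $|\phi|^2=\int_0^\infty e^{-r^2\sigma/2}\,d\mu(\sigma)$ for a positive measure $\mu$ independent of $r$. Hence $\phi$ has no zeros, and $\ln|\phi|$ is a decreasing convex function of $r^2$. So $a/r$ is positive and nonincreasing, which gives \eqref{eq:a}. Lemma \ref{lem:1D} applies again.
\end{proof}

\begin{proof}[Proof for Proposition \ref{prop:Carleman}]
\emph{Step 1: Localization.} In case (i), the half-space or ball attached to a point of $\M$ is locally constant. Hence $\Lambda$ splits into finitely many disjoint compact pieces, each with a single such model. We choose $r_0$ so small that the $5r_0$-neighborhoods of the pieces are disjoint, that $\Omega$ coincides in each of them with the model, and that $5r_0$ is less than all the radii. In case (ii) we take $5r_0<L$.

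Fix a smooth $0\leq\chi\leq1$ such that, in $\Omega$, $\chi=1$ on $\{d\leq3r_0\}$ and $\chi=0$ on $\{d\geq4r_0\}$. Let $W\in X$. Each piece of $\chi W$ extends by zero to a cylinder or a shell. After a rigid motion and a dilation, Lemma \ref{lem:model} gives
\begin{equation}\label{eq:loc}
\B(\chi W)\geq c\|\chi W\|^2-C\|(\Delta+z)(\chi W)\|^2.
\end{equation}

\emph{Step 2: A stationary estimate.} Let $z=\lambda+i\tau$ and $G=-(\Delta+z)W$. Take the real part of \eqref{eq:cacc} with $\xi=0$ on $\{d\leq2r_0\}$ and $\xi=1$ on $\{d\geq3r_0\}$. We obtain, uniformly in $\tau$,
\begin{equation}\label{eq:far}
\int_{\{d>3r_0\}}|W|^2+|\nabla W|^2\leq C\lambda\|W\|_{L^2(U)}^2+C\|G\|^2.
\end{equation}
By \eqref{eq:X} with $\eta=(1-\chi^2)W$,
\[
\B(\chi W)=\B(W)+\int_\Omega\operatorname{div}(|W|^2\chi\nabla\chi).
\]
The last integral, $\|[\Delta,\chi]W\|^2$ and $\|(1-\chi)W\|^2$ are all bounded by a constant times the left hand side of \eqref{eq:far}. Thus \eqref{eq:loc} yields
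\begin{equation}\label{eq:stat}
c\|W\|^2\leq\B(W)+C\lambda\|W\|^2_{L^2(U)}+C\|G\|^2.
\end{equation}

\emph{Step 3: Conclusion.} Let $W(\tau)\in X$ be the Fourier transform of $e^{\lambda t}v$. Then $-(\Delta+\lambda+i\tau)W(\tau)$ is the Fourier transform of $e^{\lambda t}(\p_t-\Delta)v$. By Plancherel's theorem,
\[
\int\B(W(\tau))\,d\tau=\int e^{2\lambda t}\B(v(\cdot,t))\,dt\leq0.
\]
Integrating \eqref{eq:stat} in $\tau$ proves the proposition.
\end{proof}

\section{Backward uniqueness}\label{sec:BU}
In view of Lemma \ref{lem:diff}, Theorem \ref{thm:unique} follows from the next proposition.

\begin{prop}\label{prop:BU}
Let $w$ be caloric and dissipative on $(0,T)$. If $w(\cdot,T)=0$, then $w\equiv0$.
\end{prop}

We need two lemmas. For large $\lambda$ we put
\[
R:=\frac{40}{r_0}\sqrt\lambda\ln\lambda,\qquad \ell:=\frac{\ln\lambda}{20R}=\frac{c_0}{\sqrt\lambda},\qquad c_0:=\frac{r_0}{800}.
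\]
The first lemma says that time frequencies above $R$ hardly reach $U$.

\begin{lem}\label{lem:agmon}
If $\lambda$ is large and $|\tau|\geq R$, then for all $W\in X$
\[
\|W\|_{L^2(U)}\leq2\lambda^{-4}\|W\|+2\|(\Delta+\lambda+i\tau)W\|.
\]
\end{lem}
\begin{proof}
Let $a:=4r_0^{-1}\ln\lambda$ and $\xi:=\big(e^{a\min\{d-2r_0,0\}}-\lambda^{-4}\big)^+$. Then $0\leq\xi\leq1$, $\xi=0$ on $\{d\leq r_0\}$, $\xi\geq\frac12$ on $U$, and $|\nabla\xi|\leq a(\xi+\lambda^{-4})$.

Suppose that the lemma fails. With $G$ as in \eqref{eq:cacc}, we then have $N:=\|\xi W\|>\lambda^{-4}\|W\|+\|G\|$. Hence $\|W\nabla\xi\|\leq2aN$ and $|\int\xi^2G\bar W|\leq N^2$. The real part of \eqref{eq:cacc} gives
\[
\|\nabla(\xi W)\|^2\leq(4a^2+\lambda+1)N^2\leq4\lambda N^2.
\]
The imaginary part then gives $|\tau|\leq8a\sqrt\lambda+1<R$, a contradiction.
\end{proof}

\begin{lem}\label{lem:up}
Let $\lambda$ be large and let $H$ be a Hilbert space. Let $\Phi\in L^2(\R;H)$ satisfy $\|\hat\Phi\|_{L^2(|\tau|>R)}\leq\lambda^{-3}\|\Phi\|$. If $\|\Phi\|^2_{L^2(\theta,\infty)}\geq\frac12\|\Phi\|^2$, then
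\[
\|\Phi\|_{L^2(\theta+\ell,\infty)}\geq\lambda^{-3}\|\Phi\|.
\]
\end{lem}
\begin{proof}
Let $k:=\lceil\ln\lambda\rceil$ and $s_j:=\ell(1+j/k)$ for $0\leq j<k$. The Lagrange weights for extrapolation from these nodes to $0$ are $b_j:=\prod_{i\neq j}s_i/(s_i-s_j)$. Since $\ln(4e)<\frac52$, they satisfy
\[
\sum_j|b_j|\leq\sum_j\frac{(2k)^{k-1}}{j!\,(k-1-j)!}=\frac{(4k)^{k-1}}{(k-1)!}\leq(4e)^k\leq\lambda^{5/2}.
\]
By the remainder formula for interpolation,
\[
\Big|1-\sum_jb_je^{-i\tau s_j}\Big|\leq\frac{(2\ell R)^k}{k!}\leq\Big(\frac e{10}\Big)^k\quad\text{for }|\tau|\leq R.
\]
For all other $\tau$ the left hand side is at most $2\lambda^{5/2}$. Plancherel's theorem therefore gives $\|\Phi-\sum_jb_j\Phi(\cdot+s_j)\|\leq\frac15\|\Phi\|$. Restricting to $(\theta,\infty)$ and using $s_j\geq\ell$, we get $\frac12\|\Phi\|\leq\lambda^{5/2}\|\Phi\|_{L^2(\theta+\ell,\infty)}$.
\end{proof}

\begin{proof}[Proof for Proposition \ref{prop:BU}]
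Assume that $w\not\equiv0$. Choose $0<t_0<t_1<T$ such that $w\not\equiv0$ on $(t_1,T)$. Let $\vartheta(t)$ be smooth, with $\vartheta=0$ near $0$ and $\vartheta=1$ for $t\geq t_0$. Since $w(\cdot,T)=0$, the extension of $v:=\vartheta w$ by zero is dissipative on $\R$. It satisfies $(\p_t-\Delta)v=\vartheta'w$.

\emph{Step 1: Frequency localization.} Let $\Phi_\lambda:=e^{\lambda t}v|_U\in L^2(\R;L^2(U))$. We have
\[
\|e^{\lambda t}\vartheta'w\|\leq Ce^{-\lambda(t_1-t_0)}\|e^{\lambda t}v\|,
\]
where $C$ depends on $w$ but not on $\lambda$. For large $\lambda$, Proposition \ref{prop:Carleman} thus gives $\|e^{\lambda t}v\|\leq C\lambda^{1/2}\|\Phi_\lambda\|$. In particular $\Phi_\lambda\neq0$. By Lemma \ref{lem:agmon},
\[
\|\hat\Phi_\lambda\|_{L^2(|\tau|>R)}\leq3\lambda^{-4}\|e^{\lambda t}v\|\leq\lambda^{-3}\|\Phi_\lambda\|.
\]

\emph{Step 2: Motion of the median.} Choose $\theta=\theta(\lambda)\in(0,T)$ with $\|\Phi_\lambda\|^2_{L^2(\theta,\infty)}=\frac12\|\Phi_\lambda\|^2$. Let $s:=8\ell^{-1}\ln\lambda$ and $\lambda':=\lambda+s$, so that $\Phi_{\lambda'}=e^{st}\Phi_\lambda$. By Lemma \ref{lem:up} and the choice of $s$,
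\[
\|\Phi_{\lambda'}\|\geq e^{s(\theta+\ell)}\lambda^{-3}\|\Phi_\lambda\|,\qquad
\|\Phi_{\lambda'}\|_{L^2(-\infty,\theta+\ell/2)}\leq e^{s(\theta+\ell)}\lambda^{-4}\|\Phi_\lambda\|.
\]
Hence $\theta(\lambda')\geq\theta(\lambda)+\ell/2$. It follows that
\[
\ln\ln\lambda'-\ln\ln\lambda\leq\frac{s}{\lambda\ln\lambda}=\frac{8\ell}{c_0^2}\leq\frac{16}{c_0^2}\big(\theta(\lambda')-\theta(\lambda)\big).
\]
Iterating $\lambda\mapsto\lambda'$ produces a sequence $\lambda_j\to\infty$ with $\ln\ln\lambda_j\leq\ln\ln\lambda_1+16c_0^{-2}T$. This is a contradiction.
\end{proof}

\begin{rmk}\label{rmk:interior}
The same proof applies to an interior thin obstacle, where $\Lambda$ is a compact subset of $\Omega\cap\{x_n=0\}$. One takes the Laplacian in $\Omega\setminus\Lambda$ in the definitions of $X$ and $\B$. Inequality \eqref{eq:loc} then follows by applying Lemma \ref{lem:model} on both sides of the hyperplane. No symmetry of $\Omega$ is needed.
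\end{rmk}

\section{Time-localized modes in the ball}\label{sec:modes}
From now on $\Omega=B$ and $S:=\p B$, and constants depend only on $n$ unless stated otherwise. Let $j_{\alpha,l}$ and $j'_{\alpha,l}$ be the positive zeros of $J_\alpha$ and $J_\alpha'$. For $\alpha\geq0$, Sturm's comparison theorem gives
\begin{equation}\label{eq:zeros}
j_{\alpha,l+1}-j_{\alpha,l}\geq3,\qquad j_{\alpha,l}\leq C(\alpha+l).
\end{equation}
For fixed $\alpha$ the gaps tend to $\pi$. As $\alpha\to\infty$, by \cite[\S10.21(vii)]{DLMF},
\begin{equation}\label{eq:first}
j_{\alpha,1}=\alpha+(1.855\ldots)\alpha^{1/3}+O(\alpha^{-1/3}),\qquad j'_{\alpha,1}=\alpha+(0.808\ldots)\alpha^{1/3}+O(\alpha^{-1/3}).
\end{equation}

For an integer $k\geq0$ let $\alpha=k+\frac n2-1$ and $\mu_{k,l}:=j_{\alpha,l}^2$. These are the Dirichlet eigenvalues of $B$ in degree $k$. Define
\[
F_k(r,z):=r^k\prod_{l\geq1}\Big(1-\frac{r^2z}{\mu_{k,l}}\Big),\qquad R_{k,z}(r):=\frac{F_k(r,z)}{F_k(1,z)}.
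\]
As a function of $r$, $F_k$ is a multiple of $r^{1-n/2}J_\alpha(r\sqrt z)$. Thus, for a spherical harmonic $Y$ of degree $k$, the function $R_{k,z}Y$ solves $(\Delta+z)v=0$ in $B$. On $S$ it has trace $Y$ and normal derivative $-\beta_k(z)Y$, where
\begin{equation}\label{eq:beta}
\beta_k(z)=\frac{n-2}2-\frac{\sqrt zJ_\alpha'(\sqrt z)}{J_\alpha(\sqrt z)}=-k+\sum_{l\geq1}\frac{2z}{\mu_{k,l}-z}.
\end{equation}
Between two consecutive poles $\beta_0$ takes every real value. Hence
\begin{equation}\label{eq:radial}
\beta_0\text{ takes every real value on }[z,z+C\sqrt z]\text{ for all large }z.
\end{equation}

\subsection{Switching a mode on and off}
The next proposition allows us to create or remove the mode $e^{-\lambda t}R_{k,\lambda}Y$ exactly, in a short time and at polynomial cost.

\begin{prop}\label{prop:kernel}
Fix $M\geq1$; the constants below may depend on $M$. Let $\lambda$ be large, $k\leq\sqrt\lambda$ and $|\beta_k(\lambda)|\leq M\sqrt\lambda$. Let $Y$ be a real spherical harmonic of degree $k$, and put $d_l:=\mu_{k,l}-\lambda$. Then there are an entire function $E$ and a real $\K\in C^\infty(\overline B\times\R)$ with the following properties:
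\begin{itemize}
\item[(a)] $\K(x,s)$ is $Y$ times a function of $(r,s)$, and $(\p_s-\Delta-\lambda)\K=0$.
\item[(b)] $\K=0$ for $|s|\geq C\lambda^{-1/2}\ln\lambda$, and $|D^N\K|\leq\lambda^{C_N}\|Y\|_{L^2(S)}$.
\item[(c)] $\int\K(x,s)e^{\zeta s}ds=E(\zeta)R_{k,\lambda+\zeta}Y$, and $|E(\zeta)-1|\leq\exp\big(C|\zeta|^2\sum_ld_l^{-2}\big)-1$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1: The sum $\sigma:=\sum_l|d_l|^{-1}$.} By \eqref{eq:zeros}, at most one index satisfies $|j_{\alpha,l}-\sqrt\lambda|<1$. The other indices contribute at most
\[
2\sum_{i\geq1}\frac1{i\max\{i,\sqrt\lambda\}}\leq C\lambda^{-1/2}\ln\lambda.
\]
By \eqref{eq:beta}, $\sum_ld_l^{-1}=(\beta_k(\lambda)+k)/(2\lambda)=O(\lambda^{-1/2})$. This bounds the remaining term, so $\sigma\leq C\lambda^{-1/2}\ln\lambda$.

\emph{Step 2: The multiplier.} Let
\[
Q(\xi):=e^{\xi}\Big(\frac{\sinh2\xi}{2\xi}\Big)^2,\qquad P(\xi):=(1-\xi)Q(\xi),\qquad E(\zeta):=\prod_lP(\zeta/d_l).
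\]
We have $|Q(\xi)|\leq e^{5|\xi|}$ and $P(\xi)=1+O(\xi^2)$. Hence $|P(\xi)-1|\leq e^{C|\xi|^2}-1$, which gives the inequality in (c). For real $x$ one has $\sin^2x\leq x^2/(1+x^2/3)$, so $|P(iy)|\leq(1+y^2)^{-1/2}$ for real $y$. Since $|d_l|\leq C_N\lambda$ for $l\leq N$, we obtain
\begin{equation}\label{eq:decay}
|E(i\tau)|\leq C_N(1+|\tau|/\lambda)^{-N}.
\end{equation}

\emph{Step 3: The kernel.} Since $F_k(1,\lambda+\zeta)=F_k(1,\lambda)\prod_l(1-\zeta/d_l)$, the function
\[
\Psi(x,\zeta):=E(\zeta)R_{k,\lambda+\zeta}Y=\frac{F_k(r,\lambda+\zeta)}{F_k(1,\lambda)}\,Y\prod_lQ(\zeta/d_l)
\]
is entire in $\zeta$. Its exponential type is at most $5\sigma$, because $F_k$ has order $\frac12$.

Let $z=\lambda+i\tau$ and $H:=r^kY$. Then $R_{k,z}Y=H+z(-\Delta_D-z)^{-1}H$, where $\Delta_D$ is the Dirichlet Laplacian. In degree $k$ this resolvent has norm at most $\sigma\leq1$. Elliptic regularity gives $\|R_{k,z}Y\|_{C^N(\overline B)}\leq|z|^{C_N}\|Y\|_{L^2(S)}$. We define
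\[
\K(x,s):=\frac1{2\pi}\int\Psi(x,i\tau)e^{-i\tau s}d\tau.
\]
This function is real, since $\Psi$ is real for real $\zeta$. The derivative bounds follow from \eqref{eq:decay}, and the equation follows by differentiating under the integral. By the Paley--Wiener theorem, $\K$ is supported in $|s|\leq5\sigma$ and the identity in (c) holds.
\end{proof}

For a locally bounded function $b$ on $\R$ we set
\[
\W_{\lambda,Y}[b](x,t):=e^{-\lambda t}\int\K(x,s)\,b(t-s)\,ds.
\]
This function is smooth and caloric. If $\K$ is supported in $|s|\leq\ell$, then
\begin{equation}\label{eq:W}
\begin{split}
&\W_{\lambda,Y}[e^{-\zeta t}]=E(\zeta)e^{-(\lambda+\zeta)t}R_{k,\lambda+\zeta}Y,\qquad E(0)=1,\\
&|D^N\W_{\lambda,Y}[b](x,t)|\leq\lambda^{C_N}\|Y\|_{L^2(S)}\,e^{-\lambda t}\sup_{|s|\leq\ell}|b(t-s)|.
\end{split}
\end{equation}

\subsection{An accelerating whispering gallery mode}
Let $m$ be a large integer and $\alpha=m+\frac n2-1$. Let $Y$ be the zonal harmonic of degree $m$ which equals $1$ at the pole. Put
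\[
z_0:=(j'_{\alpha,1})^2,\qquad\lambda=\lambda_m:=\tfrac12(z_0+\mu_{m,1}),\qquad d_l:=\mu_{m,l}-\lambda.
\]
By \eqref{eq:zeros} and \eqref{eq:first},
\begin{equation}\label{eq:lambda}
\begin{gathered}
m^2\leq\lambda_m\leq\tfrac32m^2,\qquad0<\lambda_{m+1}-\lambda_m\leq Cm,\\
cm^{4/3}\leq d_1\leq Cm^{4/3},\qquad d_l\geq d_1+m(l-1)+(l-1)^2.
\end{gathered}
\end{equation}
It follows that $\sum d_l^{-2}\leq Cm^{-7/3}$ and $\sum d_l^{-1}\leq Cm^{-2/3}$. Therefore $\Sigma:=\sum\mu_{m,l}d_l^{-2}$ satisfies $cm^{-2/3}\leq\Sigma\leq Cm^{-1/3}$. By \eqref{eq:beta}, $\beta_m(z_0)=\frac{n-2}2$ and
\[
\beta_m(\lambda+\zeta)-\beta_m(\lambda)=\sum_l\frac{2\mu_{m,l}\,\zeta}{d_l(d_l-\zeta)}.
\]
Taking $\zeta=-d_1$ shows that $\beta_m(\lambda)-\frac{n-2}2\in[d_1\Sigma,2d_1\Sigma]$. Consequently,
\begin{equation}\label{eq:slow}
cm^{2/3}\leq\beta_m(\lambda)\leq Cm,\qquad\Big|\frac{\beta_m(\lambda+\zeta)}{\beta_m(\lambda)}-1\Big|\leq\frac{4|\zeta|}{d_1}\quad\text{for }|\zeta|\leq\frac{d_1}2.
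\end{equation}

We fix $M=M(n)$ with $4\beta_m(\lambda_m)\leq Mm$ for all large $m$, and we set
\[
\gamma:=\tfrac1{40},\qquad\delta:=m^{-1+\gamma},\qquad\omega:=m^{1+2\gamma},\qquad\ell:=Cm^{-1}\ln m.
\]
Here $C$ is chosen so that every kernel from Proposition \ref{prop:kernel} with spectral parameter at least $m^2/2$ is supported in $|s|\leq\ell$. Note that
\[
\omega\delta=m^{3\gamma},\qquad\omega\ell=Cm^{2\gamma}\ln m.
\]
We call a quantity \emph{negligible} if it is $O(m^{-N})$ for every $N$. For example, $m^Ce^{C\omega\ell-c\omega\delta}$ is negligible.

Let $b_\omega(t):=(2\cosh\omega t)^{-1}$. The decay rate of $\W_{\lambda,Y}[b_\omega]$ increases from $\lambda-\omega$ to $\lambda+\omega$. The next lemma shows that its Robin coefficient stays positive.

\begin{lem}\label{lem:accel}
On $S\times\R$ we have
\[
\W_{\lambda,Y}[b_\omega]=(1+o(1))e^{-\lambda t}b_\omega(t)Y,\qquad\p_\nu\W_{\lambda,Y}[b_\omega]=-(1+o(1))\beta_m(\lambda)e^{-\lambda t}b_\omega(t)Y.
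\]
Here $o(1)$ denotes functions of $t$ which tend to zero uniformly as $m\to\infty$.
\end{lem}
\begin{proof}
On $S$ write $\K=\kappa_0(s)Y$ and $\p_\nu\K=-\beta_m(\lambda)\kappa_1(s)Y$. Let $\kappa$ be $\kappa_0$ or $\kappa_1$, and let $\tilde\kappa(\zeta):=\int\kappa(s)e^{\zeta s}ds$. Then $\tilde\kappa(\zeta)$ equals $E(\zeta)$ or $E(\zeta)\beta_m(\lambda+\zeta)/\beta_m(\lambda)$. By Proposition \ref{prop:kernel}, \eqref{eq:slow} and $\sum d_l^{-2}\leq Cm^{-7/3}$,
\[
\tilde\kappa(\zeta)=1+o(1)\ \text{ for }|\zeta|\leq2m^{9/8},\qquad|\tilde\kappa(\zeta)|\leq m^Ce^{2\omega\ell}\ \text{ for }|\Ree\zeta|\leq2\omega.
\]
Fourier inversion gives
\[
(\kappa*b_\omega-b_\omega)(t)=\frac1{2\pi i}\int_{\Ree\zeta=0}(\tilde\kappa(\zeta)-1)\frac{\pi e^{-\zeta t}}{2\omega\cos(\pi\zeta/2\omega)}\,d\zeta.
\]
For $t\geq0$ we move the contour to $\Ree\zeta=2\omega$. The pole at $\zeta=\omega$ contributes $(\tilde\kappa(\omega)-1)e^{-\omega t}$. On the new line the cosine has modulus $\cosh(\pi\Imm\zeta/2\omega)$. We split the integral at $|\Imm\zeta|=m^{9/8}=m^{3\gamma}\omega$ and obtain
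\[
|\kappa*b_\omega-b_\omega|(t)\leq\big(o(1)+m^Ce^{2\omega\ell-m^{3\gamma}}\big)e^{-\omega t}=o(1)\,b_\omega(t).
\]
For $t\leq0$ we move the contour to $\Ree\zeta=-2\omega$ instead.
\end{proof}

\section{Merging of solutions in the ball}\label{sec:counter}
In this section we prove Theorem \ref{thm:counter}. We construct the difference $w=u_1-u_2$ together with the boundary functions $\varphi_0=u_2-\psi$ and $\varphi_1=\p_\nu u_2$.

\begin{defi}[Signorini triples]
A Signorini triple on an interval $I$ consists of a caloric function $w\in C^\infty(\overline B\times I)$ and functions $\varphi_0,\varphi_1\in C^\infty(S\times I)$ such that
\begin{equation}\label{eq:triple}
\min\{\varphi_0,\varphi_1\}=0,\qquad\min\{\varphi_0+w,\varphi_1+\p_\nu w\}=0\quad\text{on }S\times I.
\end{equation}
If $\beta_0(p)=1$ and $w=ce^{-pt}R_{0,p}$ with $c>0$, then $(w,0,w|_S)$ is a Signorini triple. We call it a radial triple of rate $p$.
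\end{defi}

The main step is a transition from one radial triple to another, which may have a larger rate.

\begin{prop}\label{prop:cycle}
Let $m$ be large. Let $p,p'\in[\lambda_m-\frac\omega4,\lambda_m+\frac\omega4]$ satisfy $\beta_0(p)=\beta_0(p')=1$. Then there is a Signorini triple on $[-6\delta,6\delta]$ such that:
\begin{itemize}
\item[(a)] it is radial of rate $p$ near $t=-6\delta$, and radial of rate $p'$ near $t=6\delta$;
\item[(b)] $w=1$ on $S\times\{-6\delta\}$, and $w\leq\exp(-m^{1+\gamma})$ on $S\times\{6\delta\}$;
\item[(c)] $|D^Nw|$, $|D^N\varphi_0|$ and $|D^N\varphi_1|$ are at most $C_Ne^m$ for every $N$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: A chain of five modes.} Let $p_1:=p$ and $p_5:=p'$. By \eqref{eq:radial} there are $p_2=\lambda-\frac\omega2+O(m)$ and $p_4=\lambda+\frac\omega2+O(m)$ with
\begin{equation}\label{eq:match}
\beta_0(p_2)=\beta_m(\lambda-\omega),\qquad\beta_0(p_4)=\beta_m(\lambda+\omega).
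\end{equation}
By \eqref{eq:slow}, Proposition \ref{prop:kernel} applies with $k=0$ to each of $p_1,p_2,p_4,p_5$.

The points $-4\delta,-2\delta,2\delta,4\delta$ divide $\R$ into closed intervals $I_1,\dots,I_5$, listed from left to right. Let $I_i^*$ be the $\delta$-neighborhood of $I_i$. Define the amplitudes
\[
A_3(t):=e^{-\lambda t-\omega|t|},\qquad A_i(t):=c_ie^{-p_it}\quad(i\neq3).
\]
The constants $c_i>0$ are chosen so that the function $A$, given by $A:=A_i$ on $I_i$, is continuous. The decay rate $-A'/A$ lies in $[m^2/2,2m^2]$. At each of the four dividing points it drops by at least $\omega/5$. Hence
\begin{equation}\label{eq:hidden}
A_i(t)\leq e^{-\omega\dist(t,I_i)/5}A(t)\quad\text{if }\dist(t,I_i)\leq2\delta.
\end{equation}
We set
\[
w_3:=\W_{\lambda,Y}[b_\omega\chi_{I_3^*}],\qquad w_i:=c_i\W_{p_i,1}[\chi_{I_i^*}]\quad(i\neq3),\qquad w^0:=\sum_{i=1}^5w_i.
\]
Then $w_i=0$ when $\dist(t,I_i)\geq\delta+\ell$. By \eqref{eq:W},
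\begin{equation}\label{eq:wi}
|D^Nw_i|\leq m^{C_N}e^{\omega\ell}A_i(t).
\end{equation}
On $S$ we write
\[
g^0:=w^0=a_0(t)+a_1(t)Y,\qquad h^0:=\p_\nu w^0,\qquad\rho:=(a_0^2+a_1^2)^{1/2}.
\]

\emph{Claim:} We have $A/3\leq\rho\leq3A$. Moreover, there is a negligible $\epsilon_m$ such that for each $t$ one can find $\beta(t)\in[1,Cm]$ with
\begin{equation}\label{eq:Robin}
\|h^0+\beta(t)g^0\|_{L^\infty(S)}\leq\epsilon_m\rho(t).
\end{equation}

\emph{Proof of the claim:} Call $i$ active at time $t$ if $\dist(t,I_i)\leq\delta/2$. By \eqref{eq:hidden} and \eqref{eq:wi}, the other indices contribute only a negligible multiple of $A$. Either one index or two consecutive indices are active. Since $\ell<\delta/2$, an active mode does not see its cut-off. Thus $w_i=A_iR_{0,p_i}$ for active $i\neq3$, and $w_3=\W_{\lambda,Y}[b_\omega]$ if $3$ is active. The bounds for $\rho$ now follow from Lemma \ref{lem:accel} and \eqref{eq:hidden}. For \eqref{eq:Robin} there are three cases.

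If only radial modes are active, their traces are positive constants. We take for $\beta(t)$ the corresponding convex combination of the numbers $\beta_0(p_i)$.

If only $3$ is active, Lemma \ref{lem:accel} provides $\beta(t)=(1+o(1))\beta_m(\lambda)$.

If $3$ and $4$ are active, then $t\geq3\delta/2$. For $|s|\leq\ell$ we have
\[
|b_\omega(t-s)-e^{-\omega(t-s)}|\leq e^{3\omega\ell-3\omega\delta}e^{-\omega t}.
\]
By \eqref{eq:W}, $w_3$ agrees in $C^1$ with $E(\omega)e^{-(\lambda+\omega)t}R_{m,\lambda+\omega}Y$ up to a negligible multiple of $A$. By \eqref{eq:match} we may take $\beta(t)=\beta_m(\lambda+\omega)$. The indices $2$ and $3$ are treated in the same way. This proves the claim.

\medskip
\emph{Step 2: Removing the flux near the zeros of $g^0$.} Let $\epsilon:=m^{-N_0}$, where $N_0=N_0(n)$ is large and will be fixed in Step 3. The constants $C$ in Steps 2 and 3 do not depend on $N_0$. Take a smooth $0\leq\eta_0\leq1$ with $\eta_0=0$ on $[-2,2]$ and $\eta_0=1$ outside $[-3,3]$. Put
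\[
\eta:=\eta_0\big(g^0/(\epsilon\rho)\big).
\]
At time $t$, the function $1-\eta$ is supported in $Z_t:=\{|g^0|\leq3\epsilon\rho\}\subset S$. By Lemma \ref{lem:sublevel}, $|Z_t|\leq Cm\epsilon^{1/n}$.

Let $\mathcal P$ be the span of the spherical harmonics of degree at most $2m$, with the supremum norm. Let $\Pi$ be the $L^2(S)$-orthogonal projection onto $\mathcal P$. Its kernel is bounded by $\dim\mathcal P/|S|\leq Cm^{n-1}$. Hence, for every bounded $F$,
\begin{equation}\label{eq:Pi}
\|\Pi((1-\eta)F)\|_{L^\infty(S)}\leq Cm^n\epsilon^{1/n}\|F\|_{L^\infty(Z_t)}.
\end{equation}
For large $N_0$, the operator $L_tF:=\Pi(\eta F)$ is therefore invertible on $\mathcal P$, and $\|L_t^{-1}\|\leq2$. We define the smooth functions
\[
H:=L_t^{-1}h^0,\qquad h:=\eta H,\qquad\text{so that}\quad\Pi(h-h^0)=0.
\]
We have $L_t(H+\beta g^0)=h^0+\beta g^0-\beta\,\Pi((1-\eta)g^0)$. By \eqref{eq:Robin} and \eqref{eq:Pi},
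\begin{equation}\label{eq:H}
\|H+\beta g^0\|_{L^\infty(S)}\leq m^C\epsilon^{1+1/n}\rho\leq\epsilon\rho
\end{equation}
for large $N_0$. Since $\beta\geq1$, we conclude that
\begin{equation}\label{eq:sign0}
|g^0|\geq2\epsilon\rho\quad\text{and}\quad g^0h<0\quad\text{wherever }h\neq0.
\end{equation}
Next we write $h-h^0=\eta(H+\beta g^0)+(1-\eta)\beta g^0-(h^0+\beta g^0)$. With $q:=2(n-1)$, this gives
\begin{equation}\label{eq:Lq}
\|h-h^0\|_{L^q(S)}\leq m^C\epsilon^{1+\frac1{nq}}\rho.
\end{equation}
For $|t|\geq7\delta/2$ we have $w_3=0$ and $g^0=\rho$. Hence $\eta=1$ and $h=h^0$ at these times.

\medskip
\emph{Step 3: The caloric corrector.} Let $v$ solve the heat equation in $B$ with $\p_\nu v=h-h^0$ and $v(\cdot,-6\delta)=0$. It is smooth and vanishes for $t\leq-4\delta$. Since $\Pi(h-h^0)=0$, it contains only spherical harmonics of degree larger than $2m$. On such functions the Neumann Laplacian satisfies $-\Delta\geq4m^2$.

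Let $\mathcal N$ be the Neumann heat kernel of $B$, and let $T_sF(x):=\int_S\mathcal N(x,y,s)F(y)\,dy$. For $0<s\leq1$ we have the Gaussian bound $0\leq\mathcal N\leq Cs^{-n/2}e^{-c|x-y|^2/s}$, cf. \cite[Theorem 3.2.9]{Da89}. H\"older's inequality gives $\|T_sF\|_{L^\infty}\leq Cs^{-3/4}\|F\|_{L^q(S)}$. For $s\geq2m^{-2}$ we factor
\[
T_s=e^{m^{-2}\Delta}\,e^{(s-2m^{-2})\Delta}\,T_{m^{-2}}.
\]
We estimate the middle factor in $L^2$ and the first factor from $L^2$ to $L^\infty$. Altogether, if $\Pi F=0$, then
\[
\|T_sF\|_{L^\infty(B)}\leq m^Cs^{-3/4}e^{-4m^2s}\|F\|_{L^q(S)},\qquad0<s\leq1.
\]
Now $v(\cdot,t)=\int_0^{t+6\delta}T_s(h-h^0)(\cdot,t-s)\,ds$ and $A(t-s)\leq e^{2m^2s}A(t)$. Thus \eqref{eq:Lq} yields
\begin{equation}\label{eq:v}
\|v(\cdot,t)\|_{L^\infty(B)}\leq m^C\epsilon^{1+\frac1{nq}}\rho(t)\leq\epsilon\rho(t),
\end{equation}
where we now fix $N_0$ large enough.

\medskip
\emph{Step 4: Switching off the corrector.} For $t\geq4\delta$ we have $\p_\nu v=0$. Hence
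\[
v=\sum_iv_ie^{-z_i(t-4\delta)}R_{k_i,z_i}Y_i,
\]
where the $R_{k_i,z_i}Y_i$ are orthonormal Neumann eigenfunctions. Here $\beta_{k_i}(z_i)=0$, $z_i\geq k_i^2\geq4m^2$ and $|v_i|\leq CA(4\delta)$. The trace theorem gives $\|Y_i\|_{L^2(S)}\leq Cz_i^{1/2}$. In particular, Proposition \ref{prop:kernel} applies to each term. Let $\tilde v:=v$ for $t\leq9\delta/2$, and
\[
\tilde v:=\sum_iv_ie^{4\delta z_i}\,\W_{z_i,Y_i}[\chi_{(-\infty,5\delta]}]\quad\text{for }t\geq9\delta/2.
\]
For $t\geq9\delta/2$ we have $z_i(t-4\delta)\geq3m^2(t-4\delta)+z_i\delta/8$. By \eqref{eq:W} and Weyl's law,
\begin{equation}\label{eq:vtilde}
|D^N\tilde v|\leq A(4\delta)e^{-3m^2(t-4\delta)}\sum_iz_i^{C_N}e^{-z_i\delta/8}\leq m^{C_N}e^{-m^2\delta/2}A(t).
\end{equation}
Moreover, $\tilde v=v$ for $t\leq5\delta-\ell$ and $\tilde v=0$ for $t\geq5\delta+\ell$. Thus $w:=w^0+\tilde v$ is smooth and caloric. We claim that on $S\times[-6\delta,6\delta]$
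\begin{equation}\label{eq:sign}
|w|\geq\epsilon\rho\quad\text{and}\quad w\,\p_\nu w<0\quad\text{wherever }\p_\nu w\neq0.
\end{equation}
For $t\leq9\delta/2$ we have $\p_\nu w=h$, and \eqref{eq:sign} follows from \eqref{eq:sign0} and \eqref{eq:v}. For $t\geq9\delta/2$ we use \eqref{eq:Robin} and \eqref{eq:vtilde}. They show that $w=\rho$ and $\p_\nu w=-\beta\rho$ up to negligible multiples of $\rho$, so \eqref{eq:sign} holds again.

\medskip
\emph{Step 5: Conclusion.} Let $\Theta$ be a smooth convex function with $\Theta(s)=\max\{-s,0\}$ for $|s|\geq1$. By convexity, $\Theta(s)\geq\max\{-s,0\}$ for all $s$. On $S$ we define
\[
\varphi_0:=\epsilon\rho\,\Theta\Big(\frac w{\epsilon\rho}\Big),\qquad\varphi_1:=-\Big(1+\Theta'\Big(\frac w{\epsilon\rho}\Big)\Big)\p_\nu w.
\]
Then $\varphi_0\geq0$ and $\varphi_0+w\geq0$. By \eqref{eq:sign}, each point falls into one of three cases:
\begin{itemize}
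\item $\p_\nu w<0$, $\varphi_0=0$ and $\varphi_1=-\p_\nu w$;
\item $\p_\nu w>0$, $\varphi_0=-w$ and $\varphi_1=0$;
\item $\p_\nu w=0$ and $\varphi_1=0$.
\end{itemize}
In each case \eqref{eq:triple} holds. Near the endpoints, $w$ equals $A_1R_{0,p}$ and $A_5R_{0,p'}$ respectively, which gives (a).

It remains to bound the derivatives. Let $\Gamma:=me^{\omega\ell}$. By \eqref{eq:hidden} and \eqref{eq:wi}, $|D^Nw^0|\leq\Gamma^{C_N}A(t)$. Since $\rho$ is comparable to $A$, the chain rule gives $|D^N\rho|\leq\Gamma^{C_N}A$ and $|D^N\eta|\leq\Gamma^{C_N}$. Differentiating $L_tH=h^0$ in time and using Bernstein's inequality in $\mathcal P$, we get $|D^Nh|\leq\Gamma^{C_N}A$.

On time intervals of length $m^{-2}$, the function $A$ varies by a bounded factor. Schauder estimates on such intervals, together with \eqref{eq:v}, give $|D^Nv|\leq\Gamma^{C_N}A(t)$. By \eqref{eq:vtilde} and the chain rule, the same bound holds for $w$, $\varphi_0$ and $\varphi_1$.

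Finally we divide the triple by $A(-6\delta)=\max_{[-6\delta,6\delta]}A$. Then (c) follows from $\Gamma^{C_N}\leq C_N'e^m$, and (b) follows from $-A'/A\geq m^2/2$.
\end{proof}

\begin{proof}[Proof for Theorem \ref{thm:counter}]
Choose a large $p^{(1)}$ with $\beta_0(p^{(1)})=1$. Given $p^{(j)}$, let $m_j$ be the largest integer with $\lambda_{m_j}\leq p^{(j)}$. Let $\delta_j,\omega_j$ be the corresponding parameters. By \eqref{eq:lambda}, $p^{(j)}=\lambda_{m_j}+O(m_j)$. By \eqref{eq:radial} we can choose
\[
p^{(j+1)}\in\big[p^{(j)}+\tfrac18\omega_j,\ \lambda_{m_j}+\tfrac14\omega_j\big]\quad\text{with}\quad\beta_0(p^{(j+1)})=1.
\]
Then $m_j\to\infty$ and $m_{j+1}\leq2m_j$. Since $\delta_j=\omega_jm_j^{-2-\gamma}$,
\[
\sum_j12\delta_j\leq C\sum_j\frac{p^{(j+1)}-p^{(j)}}{(p^{(j+1)})^{1+\gamma/2}}\leq C(p^{(1)})^{-\gamma/2}.
\]
This is less than $T$ if $p^{(1)}$ is large. Let $t_j:=T-\sum_{i\geq j}12\delta_i$.

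On $[t_j,t_{j+1}]$ we place a translate of the triple from Proposition \ref{prop:cycle} for $(m_j,p^{(j)},p^{(j+1)})$, multiplied by a constant $a_j>0$. We take $a_1=1$ and choose the other constants so that consecutive pieces match. By (a) they match smoothly. For $t\leq t_1$ we continue with the radial triple of rate $p^{(1)}$. This defines a Signorini triple on $(-\infty,T)$.

By (b), $a_{j+1}\leq\exp(-m_j^{1+\gamma})$. By (c), the derivatives of order at most $N$ on $[t_{j+1},t_{j+2}]$ are bounded by
\[
C_N\exp\big(2m_j-m_j^{1+\gamma}\big),
\]
which tends to zero. Hence the triple extends smoothly by zero to $t\geq T$. By \eqref{eq:triple} we have $w\,\p_\nu w\leq0$, so $\|w(\cdot,t)\|$ is nonincreasing. Since $w(\cdot,t_j)\neq0$ for all $j$, it follows that $w(\cdot,t)\neq0$ for all $t<T$.

Let $\vartheta(t)$ be smooth, with $\vartheta=0$ near $t=-1$ and $\vartheta=1$ for $t\geq0$. Let $u_2$ solve the heat equation in $B\times(-1,T]$ with $u_2(\cdot,-1)=0$ and $\p_\nu u_2=\vartheta\varphi_1$. All compatibility conditions hold, so $u_2$ is smooth up to the boundary. Set
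\[
u_1:=u_2+w,\qquad\psi:=u_2-\varphi_0\quad\text{on }S\times[0,T].
\]
Then \eqref{eq:triple} states precisely that $u_2$ and $u_1$ satisfy the Signorini condition with obstacle $\psi$. They differ at every $t<T$ and agree at $t=T$.
\end{proof}

\appendix
\section{Sublevel sets of zonal harmonics}
\begin{lem}\label{lem:sublevel}
Let $m$ be large, and let $Y$ be the zonal harmonic of degree $m$ which equals $1$ at the pole. If $a_0^2+a_1^2=1$ and $\epsilon>0$, then
\[
\big|\{x\in S:|a_0+a_1Y(x)|\leq\epsilon\}\big|\leq Cm\,\epsilon^{1/n}.
\]
\end{lem}
\begin{proof}
Let $\theta_0:=\epsilon^{1/n}$. We may assume $\theta_0\leq1/(2m)$, since otherwise the bound is trivial. We may also assume $|a_1|\geq\frac14$, since otherwise the set is empty. Write $Y=y(\theta)$, where $\theta\in[0,\pi]$ is the polar angle. It suffices to bound the length of $Z:=\{\theta:|y(\theta)-y_0|\leq4\epsilon\}$ for an arbitrary $y_0\in\R$.

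The function $y$ is a polynomial of degree $m$ in $\cos\theta$ with $|y|\leq y(0)=1$. With $\mu:=m(m+n-2)$ and $u:=y'\sin^{n-2}\theta$, it satisfies $u'=-\mu y\sin^{n-2}\theta$. Thus $y$ and $u$ each have at most $m+1$ intervals of monotonicity. In particular,
\[
\big|Z\cap\{|y'|\geq\theta_0^{n-1}\}\big|\leq8(m+1)\epsilon\,\theta_0^{1-n}=8(m+1)\theta_0.
\]
The function $\mathcal E:=u^2+(u')^2/\mu$ is symmetric about $\pi/2$. On $(0,\pi/2)$ it satisfies $\mathcal E'=\mu y^2(\sin^{2n-4}\theta)'\geq0$. Bernstein's inequality gives $y(\theta_0)\geq\frac12$. Hence, for large $m$,
\[
\mathcal E\geq\tfrac14\mu\sin^{2n-4}\theta_0\geq2\theta_0^{2n-4}\quad\text{on }[\theta_0,\pi-\theta_0].
\]
At the points of this interval where $|y'|\leq\theta_0^{n-1}$, we have $|u|\leq\theta_0^{n-1}$ and therefore $|u'|\geq\theta_0^{n-2}$. These points form a set of length at most $2(m+1)\theta_0$. Adding the two end intervals gives $|Z|\leq Cm\theta_0$.
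\end{proof}

\end{document}
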